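# Rectangle bounds, threshold covers and Arthur–Merlin communication: short elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klauck proved that the rectangle (corruption) bound is characterized by uniform threshold covers, and that it lies between Arthur–Merlin complexity and the square of Merlin–Arthur complexity. Using Razborov's corruption lemma, he deduced that disjointness has Merlin–Arthur complexity $\Omega(\sqrt n)$. We give short, self-contained proofs of these results at full strength. One greedy sequence of rectangles yields both the threshold cover and the Arthur–Merlin protocol, with no duality theorem and no concentration bound. We also prove the required corruption bound for disjointness by summing a four-variable inequality over the edges of the cube, with no entropy.

## 1. The theorem

Let $n\ge2$, and let $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ be nonconstant. Write $U=f^{-1}(1)$ and $V=f^{-1}(0)$. A *rectangle* is a product set $A\times B$ of inputs. We write $\log$ for $\log_2$. The following definitions are those of Klauck [K].

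**Rectangle bound.** A distribution $\mu$ on inputs is *balanced* if $1/4\le\mu(U)\le3/4$. For $0<\varepsilon<1/2$, let $k_\varepsilon=\mathrm{bound}^{(1)}_\varepsilon(f)$ be the least number such that every balanced $\mu$ admits a rectangle $R$ with
$$\mu(R)\ge 2^{-k_\varepsilon},\qquad \mu(R\cap V)\le\varepsilon\,\mu(R).$$
Put $k=k_{1/4}$. Taking $\mu(U)=1/4$ shows that $k_\varepsilon\ge1$.

**Threshold covers.** For positive integers $s,t$, an *$(s,t)$-cover* is a list of rectangles that covers every $u\in U$ at least $t$ times and every $v\in V$ at most $s$ times. Repetitions are allowed, as in the constructions of [K]. If $P$ is the least length of such a list, then $UT^{(1)}_{s,t}(f)=\lceil\log P\rceil$.

**Protocols.** Coins are public, and the coins and transcript determine the output.

- In an *MA protocol*, both players receive a witness and then run a randomized protocol. Each $u\in U$ has a witness accepted with probability at least $1-\varepsilon$. On each $v\in V$, every witness is accepted with probability at most $\varepsilon$. The cost is the witness length plus the communication.
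- In an *AM protocol*, the coins select a nondeterministic protocol, which must be correct on each input with probability at least $1-\varepsilon$. The cost is the largest cost of a selected protocol.

The optimal costs are $MA_\varepsilon(f)$ and $AM_\varepsilon(f)$.

> **Theorem.**
>
> 1. For every $s\ge1$, $\;k=O\big(UT^{(1)}_{s,2s}(f)\big)$.
> 2. For every integer $r\ge2$, $\;UT^{(1)}_{n,rn}(f)\le\log n+O(k\log r)$. In particular, $UT^{(1)}_{n,n^2}(f)=O(k\log n)$.
> 3. For fixed $\eta>0$ and all $0<\varepsilon\le\frac12-\eta$, $\;k_\varepsilon=O_\eta\big(MA_\varepsilon(f)^2\big)$.
> 4. For all $0<\varepsilon<\frac12$, $\;AM_\varepsilon(f)\le 8k_\varepsilon+\log\log(1/\varepsilon)+O(1)$.
> 5. Let $DISJ(x,y)=1$ exactly when the sets $x,y\subseteq[n]$ are disjoint. For this function $k\ge n/50-4$, and so $MA_{1/4}(DISJ)=\Omega(\sqrt n)$.

Parts 1 and 2 give Klauck's characterization [K, Theorem 3]. Its two-sided statements follow by applying these parts to $f$ and $\neg f$, since the two-sided measures are defined as the corresponding maxima. Parts 3 and 4 give [K, Theorem 1]. Part 5 gives the lower bound in [K, Corollary 1].

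## 2. Previous proofs and what is new

**Klauck's proofs.** Klauck builds the cover by a reweighting algorithm with two update rules. Its analysis needs a second, modified algorithm and a separate lemma showing that the distributions stay balanced. He obtains the AM protocol from the minimax theorem and a different greedy algorithm. For disjointness he cites Razborov [R].

**Later proofs.** The shortest earlier route known to me uses duality. Jain and Klauck [JK] identified the rectangle bound with a linear program. Göös and Watson [GW] used minimax to identify it with the communication measure SBP, whose class lies between MA and AM. This route produces a *distribution* on rectangles. To get a small cover, one amplifies and then samples as in Newman's theorem [N], using upper and lower Chernoff bounds and a union bound over all inputs.

For disjointness, Razborov's proof and its extension in [BFPS] use entropy estimates, classify partitions of the ground set into good and bad ones, and bound the contribution of the bad ones. Other approaches use information complexity [BJKS, GW] or density increments [YZ].

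**What is new.** The contribution is two simplifications.

- **Lemma 2** replaces duality and sampling by a single potential computation. It gives the integral cover directly, with exactly Klauck's thresholds, and it also gives the AM protocol. The potential is a product of two sums, so the weights on $U$ and $V$ never need to be kept in balance.
- **Lemma 3** replaces the entropy estimates and the good/bad analysis by one algebraic inequality, valid for every partition and every coordinate. After summing it, only the tail bound for a sum of independent signs is needed.

Parts 2–4 are slightly stronger than the statements in [K]. For example, $r=2$ gives the additive $\log n$ bound suggested in [K, Remark 3]. These refinements can also be extracted from the duality route, and I do not claim them as new.

**Borrowed ideas.** Amplification by conditioning is from [K]. The potential is of the kind used in bipartite boosting [FISS] and in mixed packing and covering [Y]. The averaging in parts 1 and 3 and the last step of part 4 are standard (see [K, BGM, GW]). In Lemma 3, conditioning on a partition is Razborov's idea, and the distribution on disjoint pairs is that of [BJKS]. Bounding coordinate biases by the tail of a signed sum is the usual proof of the level-1 inequality [O, §5.4].

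None of the cited results is assumed below.

## 3. A linear form of the rectangle bound

From now on, $p$ denotes a distribution on $U$ and $q$ a distribution on $V$. For $r\ge1$ define
$$g(r)=\inf_{p,q}\ \max_{R\text{ rectangle}}\ \big(p(R)-r\,q(R)\big).$$
The function $g$ is nonincreasing and at most $1$. It is positive, since some singleton in $U$ has $p$-measure at least $4^{-n}$.

**Lemma 1.** For $r,s\ge1$ and $0<\varepsilon<1/2$:

- (a) $g(rs)\ge g(r)\,g(s)$;
- (b) $g(1/\varepsilon)\ge2^{-k_\varepsilon-1}$;
- (c) $2^{-k_\varepsilon}\ge g(3/\varepsilon)/4$.

*Proof.* (a) Given $p,q$, choose $R$ with $p(R)-rq(R)\ge g(r)$. If $q(R)=0$, this rectangle already suffices. Otherwise choose $R'$ with $p(R'\mid R)-s\,q(R'\mid R)\ge g(s)$. Since $rq(R)\le p(R)$, the rectangle $R\cap R'$ satisfies
$$p(R\cap R')-rs\,q(R\cap R')\ \ge\ p(R)\big(p(R'\mid R)-s\,q(R'\mid R)\big)\ \ge\ g(r)g(s).$$

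(b) Given $p,q$, apply the definition of $k_\varepsilon$ to the balanced distribution $\mu=(p+3q)/4$. The resulting rectangle has $p(R)\ge4(1-\varepsilon)\mu(R)\ge2\mu(R)$ and $q(R)/\varepsilon\le\frac43\mu(R)$. Thus $p(R)-q(R)/\varepsilon\ge\frac23\,2^{-k_\varepsilon}$.

(c) Given a balanced $\mu$, let $p,q$ be its conditional distributions on $U,V$. Choose $R$ with $p(R)-3q(R)/\varepsilon\ge g(3/\varepsilon)$. Then
$$\mu(R)\ge \tfrac14p(R)\ge \tfrac14 g(3/\varepsilon),\qquad \mu(R\cap V)\le\tfrac34q(R)\le\tfrac\varepsilon4p(R)\le\varepsilon\mu(R).\qquad\blacksquare$$

## 4. One greedy sequence: parts 2 and 4

**Lemma 2.** Let $r\ge1$ and $\delta=g(62r)$. There is a sequence of rectangles $R_1,R_2,\dots$ with the following property. If $h_j(z)$ counts the rectangles among $R_1,\dots,R_j$ that contain the input $z$, then
$$h_j(u)\ \ge\ r\big(5h_j(v)-4n\big)+\delta j/2\qquad\text{for all }j\ge0,\ u\in U,\ v\in V.\tag{1}$$

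*Proof.* Having chosen $j$ rectangles, put
$$\Phi_j=\Big(\sum_{u\in U}2^{-h_j(u)/r}\Big)\Big(\sum_{v\in V}2^{5h_j(v)}\Big).$$
Let $p$ and $q$ be proportional to the terms of the first and second sum. Choose $R_{j+1}=R$ with $p(R)-62r\,q(R)\ge\delta$. Using $1-2^{-x}\ge x/2$ on $[0,1]$, and $1+x\le e^x$, we get
$$\frac{\Phi_{j+1}}{\Phi_j}=\Big(1-(1-2^{-1/r})\,p(R)\Big)\Big(1+31\,q(R)\Big)\le\exp\Big(-\frac{p(R)}{2r}+31\,q(R)\Big)\le2^{-\delta/(2r)}.$$
Since $\Phi_0=|U||V|\le2^{4n}$, every pair $u,v$ satisfies
$$2^{5h_j(v)-h_j(u)/r}\le\Phi_j\le2^{4n-\delta j/(2r)}.$$
Taking logarithms gives (1). $\blacksquare$

**Proof of part 2.** Stop the sequence as soon as either some $v\in V$ is covered $n$ times or $j\ge10rn/\delta$. No element of $V$ is then covered more than $n$ times. In either case, (1) gives $h_j(u)\ge rn$ for every $u\in U$. So we have an $(n,rn)$-cover of length at most $\lceil10rn/\delta\rceil$. By Lemma 1(a,b),
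$$\log(1/\delta)\le(k+1)\lceil\log_4(62r)\rceil=O(k\log r).\qquad\blacksquare$$

**Proof of part 4.** Take $r=\varepsilon^{-2}$. Since $62r\le\varepsilon^{-8}$, Lemma 1(a,b) gives $\delta\ge2^{-8(k_\varepsilon+1)}$. Fix $j\ge16rn/\delta$, so that (1) gives
$$h_j(u)\ge5r\,h_j(v)+\delta j/4 .$$
Put $\theta=\min_{u\in U}h_j(u)/j$. Then $\delta/4\le\theta\le1$. A uniformly random member of $R_1,\dots,R_j$ contains each $u\in U$ with probability at least $\theta$, and each $v\in V$ with probability at most $\varepsilon^2\theta$.

The public coins select $m=\lceil\ln(1/\varepsilon)/\theta\rceil$ independent random members. The players guess one of them and check that it contains their input. A 1-input is rejected with probability at most $e^{-m\theta}\le\varepsilon$. A 0-input is accepted with probability at most
$$m\theta\varepsilon^2\le\big(1+\ln(1/\varepsilon)\big)\varepsilon^2\le\varepsilon.$$
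The cost is at most $\lceil\log m\rceil+2\le8k_\varepsilon+\log\log(1/\varepsilon)+O(1)$. $\blacksquare$

## 5. Averaging: parts 1 and 3

**Proof of part 1.** Take an $(s,2s)$-cover of length $P$, so $P\ge2$. For any $p,q$, summing over its rectangles gives
$$\sum_R\big(p(R)-\tfrac32q(R)\big)\ge2s-\tfrac32s\ge\tfrac12.$$
Hence $g(3/2)\ge1/(2P)$. Since $(3/2)^7>12$, Lemma 1(a,c) gives $k\le7\log(2P)+2=O(\log P)$. $\blacksquare$

**Proof of part 3.** Let $c=MA_\varepsilon(f)$. We have $c\ge1$ because $f$ is nonconstant. Put $r=3/\varepsilon$, and let $\ell$ be the least positive integer with
$$(1-\varepsilon)^\ell\ge2^{c+1}r\,\varepsilon^\ell .$$
Since $\log\frac{1-\varepsilon}{\varepsilon}=\Omega_\eta\big(\log\frac1\varepsilon\big)$, we have $\ell=O_\eta(c)$.

For each witness, run the protocol $\ell$ times independently and accept if all runs accept. Once the coins are fixed, the inputs accepted with a given witness form a disjoint union of at most $2^{c\ell}$ rectangles, one for each accepting transcript. Collect these rectangles over all witnesses into a random list of length at most $2^{c+c\ell}$.

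In expectation, this list covers each $u\in U$ at least $(1-\varepsilon)^\ell$ times and each $v\in V$ at most $2^c\varepsilon^\ell$ times. So for any $p,q$,
$$\mathbb E\sum_R\big(p(R)-rq(R)\big)\ge(1-\varepsilon)^\ell-r2^c\varepsilon^\ell\ge\tfrac12(1-\varepsilon)^\ell\ge2^{-\ell-1}.$$
Therefore $g(r)\ge2^{-(c+1)(\ell+1)}$. Lemma 1(c) gives $k_\varepsilon\le(c+1)(\ell+1)+2=O_\eta(c^2)$. $\blacksquare$

This completes the proofs of Klauck's two general theorems.

## 6. Disjointness: part 5

Choose $T\subseteq[n]$, $z\subseteq[n]$ and $i\in[n]$ uniformly and independently. Let $p$ be the distribution of the disjoint pair $(z\cap T,\ z\setminus T)$. Let $q$ be the distribution of the same pair with $i$ added to both sets.

**Lemma 3.** Every rectangle $R=A\times B$ satisfies $p(R)-2q(R)\le5e^{-n/72}$.

*Proof.* Write $z_i\in\{0,1\}$ for the indicator of $i\in z$, and define
$$S_T=\{z:(z\cap T,\ z\setminus T)\in R\},\qquad F(T,i)=|S_T|-3\,\Big|\sum_{z\in S_T}(-1)^{z_i}\Big|.$$
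Thus $p(R)=\Pr[z\in S_T]$.

*One edge of the cube.* Fix $i$ and $T\not\ni i$, and put $T'=T\cup\{i\}$. Let $a_0$ count the sets $x\subseteq T$ with $x\in A$, and let $a_1$ count those with $x\cup\{i\}\in A$. Define $b_0,b_1$ in the same way from $B$ and the sets $y\subseteq[n]\setminus T'$. Because $R$ is a product set,
$$F(T,i)=a_0\big(b_0+b_1-3|b_0-b_1|\big),\qquad F(T',i)=\big(a_0+a_1-3|a_0-a_1|\big)b_0 .$$
Put $a=\min(a_0,a_1)$ and $b=\min(b_0,b_1)$. Then
$$a_0+a_1-3|a_0-a_1|=4a-2\max(a_0,a_1)\le4a-2a_0,$$
and likewise for $b$. Consequently
$$F(T,i)+F(T',i)\le4(a_0b+ab_0-a_0b_0)=4ab-4(a_0-a)(b_0-b)\le4a_1b_1.\tag{2}$$

*Summing over edges.* By the definition of $q$, the sum of $a_1b_1$ over all $i$ and all $T\not\ni i$ equals $n4^{n-1}q(R)$. So (2) gives
$$\sum_{T\subseteq[n]}\ \sum_{i=1}^nF(T,i)\le n4^n\,q(R).\tag{3}$$

Let $\sigma_{T,i}\in\{-1,1\}$ be the sign of $\sum_{z\in S_T}(-1)^{z_i}$, taking $+1$ if the sum is zero. Put $X_T(z)=\sum_i\sigma_{T,i}(-1)^{z_i}$. Then $\sum_iF(T,i)=\sum_{z\in S_T}(n-3X_T(z))$, and (3) reads
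$$q(R)\ge\mathbb E_{T,z}\Big[\mathbf 1_{z\in S_T}\Big(1-\frac{3X_T(z)}n\Big)\Big].$$
Since $X_T(z)\le n$, it follows that
$$p(R)-2q(R)\le\mathbb E_{T,z}\Big[\mathbf 1_{z\in S_T}\Big(\frac{6X_T(z)}n-1\Big)\Big]\le5\,\Pr_{T,z}\big[X_T(z)>n/6\big].$$

For each fixed $T$, the variable $X_T(z)$ is a sum of $n$ independent uniform signs. Markov's inequality applied to $e^{X_T(z)/6}$ bounds the last probability by $e^{-n/36}\cosh^n(1/6)$. This is at most $e^{-n/72}$, because $\cosh x\le e^{x^2/2}$. $\blacksquare$

**Proof of part 5.** For $f=DISJ$, the distribution $p$ is supported on $U$ and $q$ on $V$. By Lemmas 1(b) and 3,
$$2^{-k-1}\le g(4)\le g(2)\le5e^{-n/72}.$$
Hence $k\ge n/50-4$, and part 3 gives $MA_{1/4}(DISJ)=\Omega(\sqrt n)$. $\blacksquare$
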